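\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\Zb}{\overline Z}
\newcommand{\hr}{\widehat\rho}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convergence to the travelling wave in a flocking model]{Convergence to the Travelling Wave in the Bal\'azs--R\'acz--T\'oth Flocking Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the flocking model of Bal\'azs, R\'acz and T\'oth, particles jump forward on
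the line at a rate which is a non-increasing function of their position
relative to the barycentre. Whether a large flock settles into a travelling
wave has been an open problem, apart from the solvable case of an exponential
rate function with exponential jumps. We prove that it does, for every positive
non-constant rate function and every non-arithmetic jump law of finite
variance. There is exactly one travelling wave. It attracts every solution of
the mean-field equation, and it is the limit of the stationary profiles of the
finite systems. Neither condition on the jump law can be removed. Following
Jonckheere and Shneer, we describe the wave by a distributional equation for a
tagged particle, written in terms of the equilibrium law of the jumps. We solve
this equation by letting the particle walk along a stationary renewal process.
The construction reveals a comparison principle, on which the proof rests.
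\end{abstract}

\maketitle

\section{Introduction}

A herd on the move, the prices of competing goods and the local clocks of a
parallel computation all advance by random steps, and they stay together
because those left behind move more often. A basic question about such systems
is whether a large group acquires a definite shape and speed, whatever its
initial state. In the mean-field description this asks for the existence,
uniqueness and global stability of a travelling wave.

We study the model introduced for this purpose by Bal\'azs, R\'acz and T\'oth
\cite{BRT}. There are $N$ particles on the real line. A particle at $x$ jumps
at rate $w(x-\bar\xi)$, where $\bar\xi$ is the barycentre and $w$ is
non-increasing. The jumps are independent copies of a positive random variable
$Z$. The mean-field equation was derived in \cite{BRT}, and its travelling
waves were computed for exponential jumps. The long-time behaviour was left
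open. Does the mean-field dynamics converge to a wave? Does the finite system,
in equilibrium around its barycentre, resemble that wave when $N$ is large?
Banerjee, Budhiraja and Imon \cite{BBI} established this picture in the special
case where $w$ is an exponential function and $Z$ is exponentially distributed.
We answer both questions for general $w$ and $Z$.

There are two obstacles. The speed of the flock depends on its shape, so it is
not known in advance. Also, the dynamics does not preserve the order of
configurations, since a particle which is behind jumps more often and may land
far ahead.

\subsection*{The distributional equation and the track}

Our approach comes from Jonckheere and Shneer \cite{JS}. They describe a wave
by a fixed-point equation for the law of a tagged particle in the moving frame,
and solve that equation by passing to a linear one. For models with jumps,
their main device is to write the balance equation of the tagged particle in
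terms of the equilibrium jump $\Zb$, whose density is $\Prob(Z>u)/\E Z$. They
treat pairwise interactions and do not study the barycentric model. Applied to
it, with $\E Z=1$, their computation gives
\begin{equation}\label{eq:fp}
\chi\eqd\chi^w+\Zb,\qquad c=\E\,w(\chi).
\end{equation}
Here $c$ is the speed, $\chi$ has the law of the profile, and $\chi^w$ is
independent of $\Zb$ with law $c^{-1}w(y)\Prob(\chi\in dy)$. For a given $c$
this equation is linear in the law of $\chi$. The non-linearity is confined to
the scalar condition $\E\chi=0$.

In \cite{JS} the linear equation is solved with a branching random walk. There
is no branching in \eqref{eq:fp}, and the underlying object is instead a
stationary renewal process, whose overshoot is $\Zb$. We sample all the jumps
of the tagged particle in advance, and call the set of points it will visit its
\emph{track}. The flock decides when the particle moves along the track, but
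has no influence on the track itself. Two particles on the same track cannot
pass one another. Hence the position of the tagged particle is an increasing
function of the past trajectory of the barycentre.

\subsection*{Main results}

Let $w$ be positive, non-increasing and non-constant; it may be unbounded or
discontinuous. Let $Z$ be non-arithmetic with $\E Z^2<\infty$.

Theorem~\ref{thm:mf} states that the mean-field equation has exactly one
travelling wave. Its profile $\nu^*$ and speed $c^*$ form the only centred
solution of \eqref{eq:fp}. For every initial law with a finite mean, the
solution seen from its barycentre converges to $\nu^*$ in the Wasserstein
distance $W_1$. Without a second moment of $Z$ there is no wave, and for
arithmetic $Z$ the convergence fails (Remark~\ref{rem:sharp}).

Theorem~\ref{thm:N} concerns the opposite order of limits. In the long run, the
recentred empirical measure of the $N$-particle system is close to $\nu^*$ and
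its speed is close to $c^*$, with errors that vanish as $N\to\infty$. In
particular, propagation of chaos holds in the stationary regime
(Corollary~\ref{cor:stat}).

When $w$ is an exponential function we also compute the wave for every jump
law, in terms of a perpetuity (Example~\ref{ex:exp}).

\subsection*{Organisation}

Section~\ref{sec:mf} defines the model, reviews earlier work and derives
\eqref{eq:fp}. Section~\ref{sec:track} introduces the track and solves the
linear equation. Section~\ref{sec:conv} proves convergence for the mean-field
equation, and Section~\ref{sec:N} for the particle systems. A tail estimate
from queueing theory is proved in Appendix~\ref{app:tails}.

\section{The mean-field equation and its travelling waves}\label{sec:mf}

\subsection{The model}

The following hypothesis is in force throughout. The normalisation $\E Z=1$ is
a choice of the unit of length.

\medskip
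\noindent\textbf{Assumption I.}
\emph{The function $w:\R\to(0,\infty)$ is non-increasing and not constant. The
jump $Z>0$ has $\E Z=1$ and $\sigma^2:=\E Z^2<\infty$. Its law $\theta$ is
non-arithmetic, that is, not concentrated on $d\mathbb Z$ for any $d>0$.}
\medskip

We write $\mathcal I:=(\inf w,\sup w)$ and $\ip{\rho}{f}:=\int f\,d\rho$. Note
that $\E\Zb=\sigma^2/2$. The particle system $\xi^N$ has generator
\[
\mathcal Lf(\xi)=\sum_{i=1}^Nw(\xi_i-\bar\xi)\,\E\bigl[f(\xi+Ze_i)-f(\xi)\bigr],
\qquad \bar\xi:=\frac1N\sum_{i=1}^N\xi_i ,
\]
and its recentred empirical measure is
$\hr^N_t:=\frac1N\sum_i\delta_{\xi^N_i(t)-\bar\xi^N(t)}$.

An \emph{environment} is a non-decreasing real function $m$ of time. The
\emph{tagged particle} in the environment $m$ is the process $X$ which jumps at
rate $w(X(t)-m(t))$ by independent copies of $Z$. It does not explode, because
on $[s,t]$ its rate is at most $w(X(s)-m(t))$. Its forward equation is
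\begin{equation}\label{eq:forward}
\rho_t=\rho_0+\int_0^t\bigl((w_s\rho_s)*\theta-w_s\rho_s\bigr)\,ds,
\qquad w_s:=w(\cdot-m(s)).
\end{equation}
If probability measures $\rho_t$ satisfy \eqref{eq:forward} and
$\int_0^t\ip{\rho_s}{w_s}\,ds<\infty$, then $\rho_t$ is the law of $X(t)$ when
$X(0)\sim\rho_0$. This is Feller's argument \cite{Feller}: variation of
constants gives
\[
\rho_t=e^{-\int_0^tw_u\,du}\rho_0
+\int_0^te^{-\int_s^tw_u\,du}\bigl((w_s\rho_s)*\theta\bigr)\,ds .
\]
Iterating shows that $\rho_t$ dominates the law of $X(t)$ as a measure, and both
have mass one.

\begin{definition}[Solutions, travelling waves]\label{def:sol}
Let $\rho_0$ have a finite first moment. A \emph{solution} of the mean-field
equation is an environment $m$ on $[0,\infty)$ whose tagged particle, started
from $\rho_0$, satisfies $\E X(t)=m(t)$ for all $t$. A centred law $\nu$ is a
\emph{travelling wave with speed $c$} if, for $\rho_0=\nu$ and $m(t)=ct$, we
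have $X(t)-ct\sim\nu$ for all $t$.
\end{definition}

The mean-field equation is thus \eqref{eq:forward} with
$m(t)=\int x\,\rho_t(dx)$. Since $X$ is non-decreasing and has no fixed jump
times, every solution $m$ is continuous. We shall prove that solutions exist.
Our results apply to all of them, so uniqueness will not be needed.

The following examples summarise what was known.

\begin{example}[Exponential jumps]\label{ex:BRT}
Bal\'azs, R\'acz and T\'oth \cite{BRT} proved convergence of the particle
system to the mean-field equation on bounded time intervals, for bounded $w$.
For $Z\sim\mathrm{Exp}(1)$ they found travelling waves with density
proportional to $\exp\bigl(\int_0^x(w(y)/c-1)\,dy\bigr)$. When
$w(x)=e^{-\beta x}$ this is a generalised Gumbel density.
\end{example}

\begin{example}[Unbounded rates]
Banerjee, Budhiraja and Imon \cite{BBI} extended the mean-field limit to
unbounded $w$. Under suitable conditions they also proved existence and
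uniqueness of the stationary law of the recentred $N$-particle system. When
both $w$ and the jump law are exponential, they showed that these laws are
asymptotically products of the wave profile. To our knowledge this is the only
case in which the long-time limit had been identified. Variants with
leader-following and with several types are studied in \cite{BBI2,BN}.
\end{example}

\begin{example}[Rank-based rates]
If the rate of a particle depends on its quantile, instead of its distance to
the barycentre, then the theory is well developed. Attraction to the wave,
existence of the wave and convergence of the stationary laws are proved in
\cite{GSS,St1,St2}, and \cite{JS} describes the profile for the power-of-2
rule. In those models the average rate, and hence the speed, does not depend on
the configuration. This simplification is not available here.
\end{example}

\subsection{The fixed-point equation of a wave}

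In an affine environment $\ell$ of slope $c$, the process $Y=X-\ell$ is a
time-homogeneous Markov process. It drifts at velocity $-c$ and jumps at rate
$w(Y)$. We call it the \emph{tagged particle in the frame of speed $c$}. The
computation below is the one made in \cite[Sections 5 and 6]{JS} for other
interactions.

\begin{proposition}[Distributional equation]\label{prop:fp}
Let $c>0$. A law $\nu$ is stationary for the tagged particle in the frame of
speed $c$ if and only if $\chi\sim\nu$ satisfies \eqref{eq:fp}. In particular,
the travelling waves are the centred solutions of \eqref{eq:fp}.
\end{proposition}

\begin{proof}
For $f\in C^1$ with bounded derivative, Fubini's theorem gives
$\E f(y+Z)-f(y)=\E f'(y+\Zb)$. Let $\nu$ be stationary, and let $f'$ be
non-negative with compact support. The increment $f(Y(1))-f(Y(0))$ is the sum
of $-c\int_0^1f'(Y(s))\,ds$ and of non-negative jumps. Taking expectations and
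using the compensation formula, we get
\begin{equation}\label{eq:balance}
c\,\E f'(\chi)=\E\bigl[w(\chi)\bigl(f(\chi+Z)-f(\chi)\bigr)\bigr]
=\E\bigl[w(\chi)f'(\chi+\Zb)\bigr].
\end{equation}
So $c\nu$ is the convolution of $w\nu$ with the law of $\Zb$, which is
\eqref{eq:fp}. Conversely, \eqref{eq:fp} gives \eqref{eq:balance} for all
$f\in C^1_c$. Applied to the translates $f(\cdot+ct)$, this says that the laws
of $\chi+ct$ solve \eqref{eq:forward} with $m(t)=ct$. The total rate is $c$, so
they are the laws of the tagged particle. Finally, a wave has positive speed
because $w>0$.
\end{proof}

Every solution of \eqref{eq:fp} has a density, since $\Zb$ has one. We record
one more consequence. For a law $\rho$ put
\begin{equation}\label{eq:D}
D(\rho):=\frac12\iint(y-y')\bigl(w(y')-w(y)\bigr)\,\rho(dy)\,\rho(dy').
\end{equation}
The integrand is non-negative, and $D(\rho)$ is minus the covariance of $y$ and
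$w(y)$. If $\chi\sim\nu$ is an integrable solution of \eqref{eq:fp}, then
$\chi^w$ is integrable too, and
\begin{equation}\label{eq:Dwave}
D(\nu)=c\,\bigl(\E\chi-\E\chi^w\bigr)=\frac{\sigma^2}{2}\,\ip{\nu}{w}.
\end{equation}

\section{The tagged particle on its track}\label{sec:track}

\subsection{Order and tails}

Fix an integrable law $\rho_0$. We use two random subsets of $\R$. The
\emph{track} $\Lambda=\{S_0<S_1<\cdots\}$ has $S_0\sim\rho_0$ and independent
gaps of law $\theta$. The \emph{stationary track} $\Lambda^*$ is the
translation-invariant renewal process on $\R$ with gap law $\theta$. Its first
point in $[y,\infty)$ has the law of $y+\Zb$, and is followed by independent
gaps.

To each point $x$ of a track attach an independent unit Poisson process $\Pi_x$
on $\R\times(0,\infty)$, called its clock. Let $r(t,x)$ be a rate function. A
\emph{walker} at $x$ moves to the next point of the track at time $t$ if
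$\Pi_x$ has a point $(t,u)$ with $u\le r(t,x)$. If $r(t,x)=\infty$ it moves at
once. A walker \emph{in the environment $m$} has $r(t,x)=w(x-m(t))$.

Walkers will be started at $S_0$, or at the first point above a deterministic
level. The gaps ahead of such a walker are independent of its past, so it is a
version of the tagged particle. From now on the tagged particle started from
$\rho_0$ is realised as the walker on $\Lambda$ started at $S_0$.

\begin{lemma}[Comparison]\label{lem:order}
Let $X$ and $\tilde X$ be walkers with the same track and clocks, and with
rates $r\le\tilde r$ during $[s,t]$. If $X(s)\le\tilde X(s)$, then
$X\le\tilde X$ on $[s,t]$. This applies in particular to environments
$m\le\tilde m$.
\end{lemma}

\begin{proof}
Walkers move one point at a time, so the order can only be broken when they
occupy the same point. In that case $\tilde X$ moves whenever $X$ does.
\end{proof}

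The next estimate is proved in Appendix~\ref{app:tails}.

\begin{lemma}[Tails]\label{lem:tails}
For each $c\in\mathcal I$ there is a non-increasing integrable function $g_c$
on $(0,\infty)$ such that the tagged particle in the frame of speed $c$, with
any initial law, satisfies
\[
\Prob\bigl(\pm Y(t)>2x\bigr)\le\Prob\bigl(\pm Y(0)>x\bigr)+g_c(x),
\qquad t\ge0,\ x>0 .
\]
\end{lemma}

We call an environment \emph{admissible} if, for some $c_1,c_2\in\mathcal I$ and
$C<\infty$,
\begin{equation}\label{eq:adm}
c_1(t-s)-C\le m(t)-m(s)\le c_2(t-s)+C\qquad\text{for all }s\le t .
\end{equation}
Before time $t$, such an $m$ lies below the line of slope $c_1$ through
$(t,m(t)+C)$, and above the line of slope $c_2$ through $(t,m(t)-C)$.
Lemmas~\ref{lem:order} and~\ref{lem:tails} therefore give, for $s\le t$,
\begin{equation}\label{eq:UI}
\Prob\bigl(\pm(X(t)-m(t))>2x+C\bigr)
\le\Prob\bigl(\pm(X(s)-m(s))>x\bigr)+g_{c_1}(x)+g_{c_2}(x).
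\end{equation}

\subsection{The walker from the infinite past}

Let $M$ be an environment defined on $\R$. We denote by $X^{s,y}[M]$ the walker
on $\Lambda^*$ in the environment $M$, started at time $s$ from the first point
in $[y,\infty)$. We now let $s\to-\infty$, in the manner of Loynes
\cite{Loynes}.

\begin{proposition}[Loss of memory and strict monotonicity]\label{prop:past}
For every admissible environment $M$ on $\R$ there is a walker $X^*[M]$ on
$\Lambda^*$, defined at all real times, with the following properties.
\begin{enumerate}
\item[(a)] For all $y$ and $t$,
$\Prob\bigl(X^{s,M(s)+y}[M](t)\ne X^*[M](t)\bigr)\to0$ as $s\to-\infty$.
\item[(b)] The variable $X^*[M](t)$ is integrable and its law has support $\R$.
Its mean $\Psi_t[M]$ is continuous in $t$, and
$\Psi_t[M(\cdot+h)-d]=\Psi_{t+h}[M]-d$ for all $h,d\in\R$.
\item[(c)] If $\tilde M$ is admissible and $M\le\tilde M$ on $(-\infty,t]$, then
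$X^*[M](t)\le X^*[\tilde M](t)$ almost surely. If moreover
$\Psi_t[M]=\Psi_t[\tilde M]$, then $M=\tilde M$ almost everywhere on
$(-\infty,t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $y,y'$ and $\varepsilon>0$. Consider the walkers $X^{s,M(s)+y}[M]$ and
$X^{s',M(s')+y'}[M]$, where $s'\le s$. By \eqref{eq:UI} and the stationarity of
$\Lambda^*$, there are $A$ and $n$, independent of $s$, $s'$ and $u\ge s$, for
which the following event has probability at least $1-\varepsilon$: at time $u$
both walkers are in $[M(u)-A,M(u)+A]$, and this interval contains at most $n$
points of $\Lambda^*$.

On this event, during $[u,u+1]$, the leading walker leaves its point at rate at
most $w(-A-c_2-C)$. The other walker needs at most $n$ steps to reach that
point, each made at rate at least $w(A)$. So, given the track and the clocks up
to time $u$, they meet by time $u+1$ with probability at least some $p>0$
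independent of $s,s',u$. Once they meet they stay together.

Let $q$ be the probability that they differ at time $t$. For each unit interval
contained in $[s,t]$, they first meet during that interval with probability at
least $p(q-\varepsilon)$. Hence $q\le\varepsilon+1/(p\lfloor t-s\rfloor)$. By
the Borel--Cantelli lemma, if $s_k\to-\infty$ fast enough, then almost surely
$X^{s_k,M(s_k)}[M](t)$ is eventually constant in $k$ for every $t$. The limit
is a walker, and it satisfies (a).

(b) By \eqref{eq:UI} and (a), the variables $X^*[M](t)-M(t)$, $t\in\R$, are
uniformly integrable. Continuity of $\Psi_t[M]$ follows by dominated
convergence. The law of the track and clocks is invariant under shifts of space
and time, which gives the stated identity.

Let $J$ be a bounded open interval. The track meets $J$ with positive
probability. Since $M(s)\to-\infty$, the probability that $X^*[M](s)$ lies to
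the left of $J$ tends to one as $s\to-\infty$. So for some $s<t$ both events
occur with positive probability. On their intersection the walker has a
positive conditional probability of being in $J$ at time $t$, as all rates are
positive and finite.

(c) Write $X=X^*[M]$ and $\tilde X=X^*[\tilde M]$. By Lemma~\ref{lem:order} and
(a) with $y=0$, we have $X\le\tilde X$ up to time $t$. Suppose that the means
agree at time $t$. Then $X(t)=\tilde X(t)$ almost surely. Given the track and
the clocks up to a time $u<t$, with positive probability neither walker moves
during $(u,t]$. Hence almost surely $X=\tilde X$ on all of $(-\infty,t]$.

The rate at which the walkers separate must then vanish. That is, for almost
every $u\le t$,
\[
w\bigl(X(u)-\tilde M(u)\bigr)=w\bigl(X(u)-M(u)\bigr)\quad\text{almost surely.}
\]
Suppose that $d:=\tilde M(u)-M(u)>0$ for such a $u$. By (b), $w(y-d)=w(y)$ for
a dense set of $y$. A monotone function with this property is constant,
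contrary to Assumption I.
\end{proof}

\subsection{Solving the linear equation}

For $c\in\mathcal I$ let $L_c(t):=ct$, let $\nu_c$ be the law of
$X^*[L_c](0)$, and let $\mu(c):=\Psi_0[L_c]$ be its mean.

\begin{proposition}[The family of profiles]\label{prop:linear}
The law $\nu_c$ solves \eqref{eq:fp} with speed $c$. There is
$c^*\in\mathcal I$ such that $\mu(c)>0$ for $c<c^*$ and $\mu(c)<0$ for $c>c^*$.
\end{proposition}

\begin{proof}
By invariance under shifts, $X^*[L_c](t)-ct$ is a stationary version of the
tagged particle in the frame of speed $c$. So Proposition~\ref{prop:fp}
applies. If $c<c'$ then $L_{c'}<L_c$ on $(-\infty,0)$. By
Proposition~\ref{prop:past}(c), $\nu_c$ is stochastically decreasing in $c$ and
$\mu$ is strictly decreasing.

It remains to show that $\mu$ takes both signs. If it did not, monotonicity
would make $\ip{\nu_c}{|y|}$ bounded as $c$ tends to one endpoint $e$ of
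$\mathcal I$. The laws $\nu_c$ would then be tight in that limit. Let
$\chi\sim\nu_c$. There are three cases.

If $e=0$, then $\E w(\chi)=c\to0$, which contradicts tightness because $w>0$.
If $e=\infty$, then $\Prob(\chi^w>-A)\le w(-A)/c\to0$ for every $A$, and
\eqref{eq:fp} again contradicts tightness. If $0<e<\infty$, then $w-e$ has a
constant sign, so $\E|w(\chi)-c|\le2|c-e|\to0$. The total variation distance
between the laws of $\chi$ and $\chi^w$ thus tends to zero. Any weak limit then
satisfies $\chi\eqd\chi+\Zb$, which is impossible since $\Zb>0$.
\end{proof}

We shall see in the proof of Theorem~\ref{thm:mf} that $\mu(c^*)=0$.

\begin{remark}[Origin of the ingredients]
Attaching the random inputs to the stations, in order to make event counts
monotone, is a familiar device for queueing networks; see Baccelli and Foss
\cite{BF}. Here it costs us translation invariance, which the stationary track
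restores. Proposition~\ref{prop:past}(c) then serves as a strong maximum
principle. We shall use it as in the sliding method of Berestycki and Nirenberg
\cite{BeN}, which Berestycki and Hamel \cite{BH} applied to solutions of
parabolic equations defined for all times.
\end{remark}

\section{Convergence of the mean-field dynamics}\label{sec:conv}

\subsection{Barriers}

Far from its starting point, $\Lambda$ looks like $\Lambda^*$. The next lemma is
the only place where we use that $\theta$ is non-arithmetic.

\begin{lemma}[Renewal approximation]\label{lem:renewal}
Let $h_k\to\infty$ and $t_k\in\R$. Let $m_k$ be environments such that
$m_k(t_k+\cdot)-h_k\to M$ pointwise. Fix $s<t$ and $y$. Let $X_k$ be the walker
on $\Lambda$ in the environment $m_k$, started at time $t_k+s$ from the first
point in $[h_k+y,\infty)$. Then $X_k(t_k+t)-h_k$ converges in law to
$X^{s,y}[M](t)$.
\end{lemma}

\begin{proof}
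By the renewal theorem \cite[Ch.~V]{Asmussen}, the overshoot of $\Lambda$ over
$h_k+y$ converges in law to $\Zb$. Shift space by $h_k$ and time by $t_k$.
Couple the walkers so that the overshoots converge almost surely, and the
subsequent gaps and the clocks are the same for all $k$.

The function $w$ has countably many discontinuities, and each point of the
limiting track has a density. By Fubini's theorem, almost surely the rate at
the $j$th point converges at almost every time in $[s,t]$, for every $j$. These
rates are almost surely bounded uniformly in $k$, and the limiting walker
visits finitely many points. Hence for all large $k$ the walker $X_k$ moves at
exactly the same times as the limiting one.
\end{proof}

A line with $\mu(c)<0$ outruns the mean of the particles which follow it. We
now show that, given a head start, it does so at all times.

\begin{lemma}[Barriers]\label{lem:barrier}
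Let $X$ be the tagged particle started from $\rho_0$ in some environment. Let
$\mathcal F\subset[0,\infty)\times\R$ and $c\in\mathcal I$.
\begin{enumerate}
\item[(a)] Suppose that $c>c^*$ and that the variables $(X(s)-y)^+$,
$(s,y)\in\mathcal F$, are uniformly integrable. Then there are $C,H>0$ with the
following property. For $(s,y)\in\mathcal F$ with $y\ge H$, let $\tilde X$ be
the walker started at time $s$ from $X(s)$ in the environment
$\ell(t)=y+C+c(t-s)$. Then $\E\tilde X(t)<\ell(t)$ for all $t\ge s$.
\item[(b)] If $c<c^*$ and the variables $(X(s)-y)^-$ are uniformly integrable,
the same holds with $\ell(t)=y-C+c(t-s)$ and the conclusion
$\E\tilde X(t)>\ell(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for $C=k$ and $H=2k$, for every $k$. We obtain times
$s_k\le t_k$, lines $\ell_k$ and walkers $\tilde X_k$ such that
$Y_k:=\tilde X_k-\ell_k$ satisfies $\E Y_k(t_k)\ge0$. We have
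$h_k:=\ell_k(t_k)\to\infty$, and $Y_k(s_k)\to-\infty$ in probability. By
Lemma~\ref{lem:tails}, the variables $Y_k(t)^+$, for $k\ge1$ and $t\ge s_k$,
are uniformly integrable.

Fix $\varepsilon>0$. Choose $A$ with $\Prob(Y_k(t)>A)\le\varepsilon$ for all
such $k$ and $t$. By Proposition~\ref{prop:past}(a), choose $T$ so that the law
of $X^{-T,A-cT}[L_c](0)$ is within $\varepsilon$ of $\nu_c$ in total variation.
Let $X'_k$ be the walker on $\Lambda$ in the environment $\ell_k$, started at
time $t_k-T$ from the first point in $[h_k-cT+A,\infty)$. By
Lemma~\ref{lem:renewal}, $X'_k(t_k)-h_k$ converges in law to
$X^{-T,A-cT}[L_c](0)$.

If $t_k-T\ge s_k$, then $\tilde X_k\le X'_k$ at time $t_k-T$ with probability
at least $1-\varepsilon$. For the other values of $k$, the variables
$X'_k(s_k)-\ell_k(s_k)$ are tight, since they lie between $A-cT$ and
$X'_k(t_k)-h_k+cT$. For these $k$ we therefore have $\tilde X_k\le X'_k$ at time
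$s_k$ with probability $1-o(1)$. In both cases Lemma~\ref{lem:order} gives
\[
\limsup_k\Prob\bigl(Y_k(t_k)\ge x\bigr)\le\nu_c([x,\infty))+2\varepsilon,
\qquad x\in\R .
\]
Let $\varepsilon\to0$. Uniform integrability of the positive parts, and Fatou's
lemma for the negative parts, yield $\limsup_k\E Y_k(t_k)\le\mu(c)<0$. This is
a contradiction.

In (b) we still have $h_k\ge k$, and now $Y_k(s_k)\to+\infty$. The same argument
applies with $-A$ in place of $A$ and the inequalities between walkers
reversed.
\end{proof}

We next show that solutions are admissible. The barriers bound the amount by
which $m$ can run ahead in terms of the amount by which it has lagged, and
conversely. One of the two bounds has a factor smaller than one, and this
closes the estimate.

\begin{proposition}[Existence and bounds on increments]\label{prop:apriori}
For every integrable $\rho_0$ there is a solution. For every solution $m$ and
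all $c_1<c^*<c_2$ in $\mathcal I$, there is $C$ such that \eqref{eq:adm} holds
on $[0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} Write $X[m]$ for the tagged particle started from
$\rho_0$ in the environment $m$. Lemma~\ref{lem:barrier}(a), with
$\mathcal F=\{0\}\times[0,\infty)$, gives a line $\ell$ such that
$\E X[\ell](t)<\ell(t)$ for all $t\ge0$. The environments with
$\E S_0\le m\le\ell$ form a complete lattice. By Lemma~\ref{lem:order}, the map
$m\mapsto\E X[m](\cdot)$ sends this lattice to itself and preserves order. It
has a fixed point by the Knaster--Tarski theorem.

\smallskip
\emph{Step 2: the upper bound.} Let $m$ be any solution and $X=X[m]$. Since
$w>0$, we have $X(t)\to\infty$ and so $m(t)\to\infty$. For $T>0$ put
\begin{align*}
a_T&:=\max_{0\le s\le t\le T}\bigl(c_1(t-s)-m(t)+m(s)\bigr),\\
b_T&:=\max_{0\le s\le t\le T}\bigl(m(t)-m(s)-c_2(t-s)\bigr).
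\end{align*}
All constants below are independent of $T$.

Let $s\le T$. On $[0,s]$, $m$ lies below the line of slope $c_1$ through
$(s,m(s)+a_T)$. In particular this line starts above $m(0)$. By
Lemmas~\ref{lem:order} and~\ref{lem:tails}, the variables $(X(s)-m(s)-a_T)^+$,
indexed by all pairs $s\le T$, are uniformly integrable.

Apply Lemma~\ref{lem:barrier}(a) with $c=c_2$, and choose $s_0$ with
$m(s_0)\ge H$. For $s_0\le s\le T$ we claim that
\[
m(t)<\ell(t):=m(s)+a_T+C+c_2(t-s)\qquad\text{for all }t\ge s .
\]
Indeed, at a first time $t$ of equality, Lemma~\ref{lem:order} would give
$m(t)=\E X(t)\le\E\tilde X(t)<\ell(t)$. Allowing $s<s_0$ costs at most
$m(s_0)-m(0)$. Hence
\begin{equation}\label{eq:ba}
b_T\le a_T+C_1 .
\end{equation}

\smallskip
\emph{Step 3: the lower bound.} Let $s\le T$ and $s':=s+b_T/c_2$. On $[0,s']$,
$m$ lies above the line of slope $c_2$ through $(s',m(s))$. On $[0,s]$ this is
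the definition of $b_T$, and on $[s,s']$ it holds because $m$ is
non-decreasing. As before, it follows that the variables $(X(s')-m(s))^-$ are
uniformly integrable.

Apply Lemma~\ref{lem:barrier}(b) with $c=c_1$ to the pairs $(s',m(s))$. The
argument of Step~2, with new constants $C$ and $s_0$, gives for
$s_0\le s\le T$
\[
m(t)>m(s)-C+c_1(t-s')\qquad\text{for all }t\ge s' .
\]
This inequality is obvious for $t\in[s,s']$. Allowing $s<s_0$ costs at most
$c_1s_0$. Hence
\begin{equation}\label{eq:ab}
a_T\le\frac{c_1}{c_2}\,b_T+C_2 .
\end{equation}
Since $c_1<c_2$, \eqref{eq:ba} and \eqref{eq:ab} bound $a_T$ and $b_T$ uniformly
in $T$.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}[Existence, uniqueness and global attraction]\label{thm:mf}
Under Assumption I, the law $\nu^*:=\nu_{c^*}$ is the only travelling wave. It
has speed $c^*$ and support $\R$. For every integrable $\rho_0$ and every
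solution $m$, with tagged particle $X$,
\[
W_1\bigl(\mathrm{Law}(X(t)-m(t)),\nu^*\bigr)\to0
\qquad\text{and}\qquad m(t+h)-m(t)\to c^*h
\]
as $t\to\infty$, for every $h>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: limits of the environment.} By Proposition~\ref{prop:apriori} and
\eqref{eq:UI}, the variables $X(t)-m(t)$, $t\ge0$, are uniformly integrable.
Let $t_k\to\infty$ and $h_k:=m(t_k)$. By Helly's theorem, along a subsequence
$m(t_k+\cdot)-h_k$ converges pointwise to an environment $M$ on $\R$. It
satisfies $M(0)=0$ and inherits all the bounds \eqref{eq:adm}. We claim that
for every $t$,
\begin{equation}\label{eq:limit}
X(t_k+t)-h_k\Longrightarrow X^*[M](t).
\end{equation}

Given $\varepsilon>0$, choose $A$ with
$\Prob(|X(u)-m(u)|>A-1)\le\varepsilon$ for all $u$. Fix $s<t$. Consider the two
walkers on $\Lambda$ in the environment $m$, started at time $t_k+s$ from the
first points above the levels $h_k+M(s)\pm A$. For large $k$, with probability
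at least $1-\varepsilon$, $X$ lies between them at time $t_k+s$, and hence also
at time $t_k+t$. By Lemma~\ref{lem:renewal}, their positions at time $t_k+t$,
shifted by $h_k$, converge in law to $X^{s,M(s)\pm A}[M](t)$. By
Proposition~\ref{prop:past}(a), both limits equal $X^*[M](t)$ with probability
tending to one as $s\to-\infty$. This proves \eqref{eq:limit}.

By uniform integrability we may take expectations in \eqref{eq:limit}. We find
\begin{equation}\label{eq:entire}
M(t)=\Psi_t[M]\qquad\text{for all }t\in\R .
\end{equation}
In particular $M$ is continuous.

\smallskip
\emph{Step 2: sliding.} Fix $h>0$ and let
$d:=\limsup_{t\to\infty}(m(t+h)-m(t))$, which is finite. Apply Step~1 to a
sequence $t_k$ realising this upper limit. Then $M_h:=M(\cdot+h)-d$ satisfies
$M_h\le M$ on $\R$ and $M_h(0)=0$. By \eqref{eq:entire} and
Proposition~\ref{prop:past}(b),
\[
\Psi_0[M_h]=\Psi_h[M]-d=M(h)-d=0=\Psi_0[M].
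\]
Proposition~\ref{prop:past}(c) and continuity give $M_h=M$ on $(-\infty,0]$.
Thus $M(-jh)=-jd$ for all $j\ge1$, and \eqref{eq:adm} forces
$c_1\le d/h\le c_2$. As $c_1<c^*<c_2$ are arbitrary, $d=c^*h$. The same argument
applies to the lower limit, with $M_h\ge M$. Hence $m(t+h)-m(t)\to c^*h$.

\smallskip
\emph{Step 3: conclusion.} By Step~2, every limit in Step~1 is $M=L_{c^*}$. So
\eqref{eq:limit} at $t=0$ gives $X(t)-m(t)\Rightarrow\nu^*$. Uniform
integrability upgrades this to convergence in $W_1$. Since a solution exists,
it follows that $\nu^*$ is centred, and so it is a travelling wave. Its support
is $\R$ by Proposition~\ref{prop:past}(b). Any travelling wave defines a
solution whose recentred law is constant, and therefore equals $\nu^*$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
The proof of Proposition~\ref{prop:fp} uses no assumption on $Z>0$ other than
$\E Z=1$. If $\E Z^2=\infty$ then $\E\Zb=\infty$, so \eqref{eq:fp} has no
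integrable solution and there is no wave. If $w$ is constant, \eqref{eq:fp} has
no solution at all. If $\theta$ is concentrated on $d\mathbb Z$ and
$\rho_0=\delta_0$, then $X(t)-m(t)$ lives on a translate of $d\mathbb Z$, and
cannot converge to a law with a density.
\end{remark}

\begin{example}[Exponential rates, arbitrary jumps]\label{ex:exp}
Let $w(x)=e^{-\beta x}$ with $\beta>0$. Consider the linear distributional
equation
\[
V\eqd T+e^{-\beta Z}V,
\]
with $T\sim\mathrm{Exp}(1)$ and independent variables on the right. Its solution
is the perpetuity $V=\sum_{k\ge0}T_k\,e^{-\beta(Z_1+\dots+Z_k)}$, which has all
positive moments. Since $\E(x+T)^p-x^p=p\,\E(x+T)^{p-1}$ for $p\ge1$, it obeys
the classical recursion \cite{BY}
\[
\bigl(1-\E e^{-\beta pZ}\bigr)\,\E V^p=p\,\E V^{p-1}.
\]
Put $U:=-\beta^{-1}\log(c\beta V)$ and $\chi:=U+\Zb$, with independent summands.
As $\E e^{-s\Zb}=(1-\E e^{-sZ})/s$, the recursion with $p=1+s/\beta$ reads
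$\E[w(\chi)e^{-s\chi}]=c\,\E e^{-sU}$ for $s\ge0$. So $\chi^w\eqd U$, and $\chi$
solves \eqref{eq:fp}. Centring gives the wave:
\[
c^*=\frac1\beta\exp\Bigl(\frac{\beta\sigma^2}{2}-\E\log V\Bigr),
\qquad
\chi\eqd\Zb-\frac1\beta\log(c^*\beta V).
\]
For exponential jumps $V$ has the Gamma law of shape $1+1/\beta$, and we recover
the generalised Gumbel wave of Example~\ref{ex:BRT}.
\end{example}

\section{The particle systems in the long run}\label{sec:N}

We use the variance of the configuration as a Lyapunov function, and identify
limits through their invariance under the mean-field flow. Both steps are
standard; compare \cite{St2,BBI}. The difficulty specific to this model is that
a vanishing fraction of distant particles could displace the barycentre. The
bulk would then follow a profile $\nu_c$ with $c\ne c^*$. We exclude this with
the exact identity \eqref{eq:Dwave}.

In this section $C$ denotes constants which depend only on $w$ and $\theta$.

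\begin{lemma}[Variance balance]\label{lem:var}
Every centred, finitely supported law $\rho$ satisfies, for all $A>0$,
\begin{equation}\label{eq:Dbounds}
\ip{\rho}{w}\le w(-A)+\frac{D(\rho)}{A},\qquad
\ip{\rho}{|y|(1+w)}\le C\bigl(1+D(\rho)\bigr).
\end{equation}
The particle system does not explode, and for a deterministic initial state
\begin{equation}\label{eq:var}
\E\int_0^T\bigl(2D(\hr^N_t)-\sigma^2\ip{\hr^N_t}{w}\bigr)\,dt\le\ip{\hr^N_0}{y^2}.
\end{equation}
The integrand is at least $D(\hr^N_t)-C$.
\end{lemma}

\begin{proof}
For centred $\rho$ we have $D(\rho)=\ip{\rho}{|y|\,|w-w(0)|}$, which gives the
first bound. As $w$ is not constant, $|w-w(0)|$ is bounded below by a positive
constant near $+\infty$ or near $-\infty$. Since
$\ip{\rho}{|y|}=2\ip{\rho}{y^+}=2\ip{\rho}{y^-}$, we get
$\ip{\rho}{|y|}\le C(1+D(\rho))$. The second bound follows. The first bound
with $A=\sigma^2$ gives the last assertion.

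Let $V:=\ip{\hr^N}{y^2}$. A jump of particle $i$ changes $NV$ by
$2(\xi_i-\bar\xi)Z+(1-1/N)Z^2$. Therefore
\begin{equation}\label{eq:drift}
\mathcal LV\le-2D(\hr^N)+\sigma^2\ip{\hr^N}{w}\le C-D(\hr^N).
\end{equation}
The rates are bounded on each set $\{V\le K\}$. Dynkin's formula up to the exit
time of this set, followed by $K\to\infty$, gives non-explosion and
\eqref{eq:var}.
\end{proof}

Note that $\ip{\hr^N_t}{w}$ is the drift of the barycentre.

\begin{theorem}[Large flocks follow the wave]\label{thm:N}
Under Assumption I,
\[
\varepsilon_N:=\sup_{\xi^N(0)\in\R^N}\ \limsup_{T\to\infty}\frac1T\int_0^T
\E\Bigl[W_1(\hr^N_t,\nu^*)+\bigl|\ip{\hr^N_t}{w}-c^*\bigr|\Bigr]dt
\ \xrightarrow[N\to\infty]{}\ 0 .
\]
\end{theorem}

\begin{proof}
Take arbitrary initial states and arbitrary times
$T_N\ge N(1+\ip{\hr^N_0}{y^2})$. Let $\tau_N$ be uniform on $[0,T_N]$ and
independent of the system. Put $\zeta^N_t:=\hr^N_{\tau_N+t}$ and
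$v^N_t:=\ip{\zeta^N_t}{w}$. It suffices to show that every subsequence has a
further subsequence along which
\begin{equation}\label{eq:goal}
\E\,W_1(\zeta^N_0,\nu^*)\to0,\qquad \E|v^N_0-c^*|\to0 .
\end{equation}
By Lemma~\ref{lem:var},
\begin{equation}\label{eq:Dup}
\E D(\zeta^N_0)\le\frac{\sigma^2}{2}\,\E v^N_0+\frac1N ,
\end{equation}
and for $t\le T_N$ and $A>0$,
\begin{equation}\label{eq:Nbounds}
\E D(\zeta^N_t)+\E v^N_t+\E\ip{\zeta^N_t}{|y|}\le C,\qquad
\E\ip{\zeta^N_t}{w\mathbf 1_{\{y<-A\}}}\le C/A .
\end{equation}

\smallskip
\emph{Step 1: tightness.} Let
$m^N(t):=\bar\xi^N(\tau_N+t)-\bar\xi^N(\tau_N)$, and let $\rho^N_t$ be
$\zeta^N_t$ translated by $m^N(t)$. For bounded continuous $f$ put
$\Delta f:=\E f(\cdot+Z)-f$. The processes
\begin{equation}\label{eq:mart}
m^N(t)-\int_0^tv^N_s\,ds,\qquad
\ip{\rho^N_t-\rho^N_0}{f}-\int_0^t\ip{\rho^N_s}{w(\cdot-m^N(s))\,\Delta f}\,ds
\end{equation}
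are martingales. Their variances are $O(1/N)$ for fixed $t$, by
\eqref{eq:Nbounds}. By \eqref{eq:Dbounds}, for $s\le t\le T$,
\[
\int_s^tv^N_u\,du\le(t-s)\,w(-A)+\frac1A\int_0^TD(\zeta^N_u)\,du .
\]
So the integrals in \eqref{eq:mart} are equicontinuous in probability. For
$t\le T$ the law $\rho^N_t$ lies stochastically between $\rho^N_0$ and
$\rho^N_T$, whose first absolute moments are bounded in mean. Hence
$(m^N,\rho^N)$ is tight, with the weak topology on laws, and its limits are
continuous.

Pass to a subsequence and to a Skorokhod representation, so that
$(m^N,\rho^N)\to(m,\rho)$ locally uniformly, almost surely. Let $\zeta_t$ be
$\rho_t$ translated by $-m(t)$.

\smallskip
\emph{Step 2: the limiting equation.} Let $w_+$ be the right-continuous version
of $w$. It is lower semicontinuous and $0<w_+\le w$. By \eqref{eq:mart} and
Fatou's lemma, $m(t)-m(s)\ge\int_s^t\ip{\zeta_u}{w_+}\,du$. So $m$ is strictly
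increasing. Also by \eqref{eq:mart},
\[
|\ip{\rho_t-\rho_s}{f}|\le2\|f\|_\infty\bigl(m(t)-m(s)\bigr).
\]
Thus $\rho$ is continuous in total variation, and the atoms of all the $\rho_t$
lie in one countable set. As $m$ is injective, $\zeta_t$ charges a
discontinuity of $w$ for at most countably many $t$.

We may therefore pass to the limit in the integrals in \eqref{eq:mart} with $w$
replaced by $w\wedge w(-A)$. The second bound in \eqref{eq:Nbounds} removes the
truncation. Almost surely, then, $\rho$ solves \eqref{eq:forward} and
$m(t)=\int_0^t\ip{\rho_s}{w_s}\,ds$. Moreover $\rho_0$ has a finite mean
$\kappa$, by \eqref{eq:Nbounds} and Fatou's lemma. We do not yet know that
$\kappa=0$.

\smallskip
\emph{Step 3: the limit solves \eqref{eq:fp}.} Fix a realisation of $(m,\rho)$.
Then $\rho_t$ is the law of the tagged particle in the environment $m$, and its
mean is $\kappa+m(t)$. So $\kappa+m$ is a solution of the mean-field equation
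for the rate function $w(\cdot+\kappa)$, which satisfies Assumption I. Apply
Theorem~\ref{thm:mf} to this rate function and translate back by $\kappa$. We
find that $\zeta_t$ converges, as $t\to\infty$, to an integrable solution of
\eqref{eq:fp} with support $\R$.

The laws of $\tau_N$ and $\tau_N+t$ differ by at most $t/T_N$ in total
variation. Hence $\zeta_t\eqd\zeta_0$ for every $t$, and $\zeta_0$ has the same
law as $\lim_t\zeta_t$. So $\zeta_0$ is itself, almost surely, an integrable
solution of \eqref{eq:fp} with support $\R$. Its speed $c:=\ip{\zeta_0}{w}$ may
be random. Since $\zeta_0$ has no atoms, \eqref{eq:Nbounds} gives
$\E|v^N_0-c|\to0$.

\smallskip
\emph{Step 4: no first moment is lost.} Combining \eqref{eq:Dup} with
\eqref{eq:Dwave}, we obtain
\[
\limsup_N\E D(\zeta^N_0)\le\frac{\sigma^2}{2}\,\E c=\E D(\zeta_0)<\infty .
\]
Let $D_A$ be the part of the integral \eqref{eq:D} over $[-A,A]^2$. It is a
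bounded functional, and $D_A(\zeta^N_0)\to D_A(\zeta_0)$ almost surely.
Therefore
\begin{equation}\label{eq:noloss}
\lim_{A\to\infty}\limsup_N\E\bigl[(D-D_A)(\zeta^N_0)\bigr]=0 .
\end{equation}

Choose $a>0$ with $\gamma:=w(-a)-w(a)>0$. For $A>a+1$, pair the points $y>A$
with $y'\in[-a-1,-a]$, and the points $y<-A$ with $y'\in[a,a+1]$. This gives,
for every law $\rho$,
\[
(D-D_A)(\rho)\ge\gamma\,p(\rho)\,\ip{\rho}{|y|\mathbf 1_{\{|y|>A\}}},
\]
where $p(\rho):=\min\{\rho([-a-1,-a]),\rho([a,a+1])\}$. We have
$p(\zeta^N_0)\to p(\zeta_0)>0$ almost surely. Together with \eqref{eq:noloss}
and weak convergence, this shows that $W_1(\zeta^N_0,\zeta_0)\to0$ in
probability.

Hence $\zeta_0$ is centred. By Proposition~\ref{prop:fp} and
Theorem~\ref{thm:mf}, $\zeta_0=\nu^*$ and $c=c^*$. Finally, \eqref{eq:noloss}
shows that the variables $D(\zeta^N_0)$ are uniformly integrable. By
\eqref{eq:Dbounds}, so are the variables $W_1(\zeta^N_0,\nu^*)$. This proves
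\eqref{eq:goal}.
\end{proof}

Recall that $\theta$ is \emph{spread out} if some convolution power of it has a
non-zero absolutely continuous part.

\begin{corollary}[Stationary regime]\label{cor:stat}
Let Assumption I hold.
\begin{enumerate}
\item[(a)] If $\pi^N$ are stationary laws of the recentred systems, then
$\E_{\pi^N}W_1(\hr^N,\nu^*)\to0$, and the stationary speeds
$\E_{\pi^N}\ip{\hr^N}{w}$ converge to $c^*$. If the $\pi^N$ are exchangeable,
their $k$-particle marginals converge to $(\nu^*)^{\otimes k}$ for every $k$.
\item[(b)] If $\theta$ is spread out, then for each $N$ the recentred system
has a unique stationary law. This law is exchangeable, and is the limit in
total variation from every initial state.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $G$ be the non-negative functional averaged in Theorem~\ref{thm:N}. By
the ergodic theorem, under $\pi^N$ its time averages converge almost surely to
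a variable of mean $\E_{\pi^N}G$. Fatou's lemma, applied conditionally on the
initial state, gives $\E_{\pi^N}G\le\varepsilon_N$. For exchangeable laws,
convergence of the empirical measure to a deterministic limit is equivalent to
convergence of the marginals to products \cite[Proposition~2.2]{Sznitman}.

(b) For every $A$, some power $\theta^{*k}$ dominates a positive multiple of
Lebesgue measure on a bounded interval of length $2A+1$. Start from a centred
configuration in $[-A,A]^N$, and suppose that the first $k$ jumps of each
particle have their sum in that interval. Given these jumps, the probability
that each particle jumps exactly $k$ times in $[0,1]$ is bounded below. So the
law of $\xi^N(1)$ dominates a fixed multiple of Lebesgue measure on a fixed
cube. Compact sets are therefore small for the recentred chain at integer
times.

By \eqref{eq:drift} and \eqref{eq:Dbounds}, $\mathcal LV$ is bounded above, and
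is at most $-1$ outside a compact set of centred configurations. For a
non-explosive process, this drift condition and the smallness of compact sets
imply convergence in total variation to a unique stationary law
\cite[Theorems 4.2 and 5.1]{MT}. Uniqueness implies exchangeability.
\end{proof}

\section{Concluding remarks and open problems}

Under Assumption I, both orders of the limits $t\to\infty$ and $N\to\infty$ lead
to the centred solution of \eqref{eq:fp}. The distributional equation entered
the proof in three ways. It pointed to the stationary track, it placed the
speed strictly between $\inf w$ and $\sup w$, and its first moment
\eqref{eq:Dwave} prevented distant particles from displacing the barycentre.

Several questions remain. Our compactness argument gives no rate of
convergence, and does not say when $m(t)-c^*t$ has a limit. For arithmetic jumps
we expect convergence to a time-periodic profile which depends on the initial
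law modulo the span. Finally, we have not studied the fluctuations of the
barycentre. For light-tailed jumps it is natural to expect its variance to be
of order $t/N$.

\appendix

\section{Tail bounds from queueing theory}\label{app:tails}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Choose $a>0$ with $w(a)<c<w(-a)$. By Lemma~\ref{lem:order}, we may increase $w$
to bound the right tail and decrease it to bound the left tail.

\smallskip
\emph{Right tail.} Replace $w$ by $\infty$ on $(-\infty,a]$ and by $w(a)$ on
$(a,\infty)$. Then $Y-a$ is the workload of an M/G/1 queue which receives an
extra job whenever it empties. We use a pathwise form of the decomposition for
queues with vacations \cite{FC}.

Let $\Gamma$ be the compound Poisson process of ordinary jumps, of rate $w(a)$.
Put $I(t):=\sup_{u\le t}(cu-\Gamma(u))$. The forced jumps form an independent
sequence of copies of $Z$. By time $t$, just enough of them have been added to
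$Y(0)-a$ to exceed $I(t)$. Hence
\[
Y(t)=a+R(t)+O(t),\qquad R(t):=\Gamma(t)-ct+I(t),
\]
where $O(t)$ is the overshoot over $I(t)$ of an independent renewal process
started at $Y(0)-a$.

By time reversal, $R(t)$ is stochastically smaller than
$\sup_{u\ge0}(\Gamma(u)-cu)$. By the Pollaczek--Khinchine formula
\cite[Ch.~VIII]{Asmussen}, this supremum has the finite mean
$w(a)\sigma^2/(2(c-w(a)))$. The expected number of renewals in a unit interval
is at most a constant $K$. Decomposing according to the last renewal not
exceeding $I(t)$, if there is one, gives
\[
\Prob\bigl(O(t)>x\bigr)\le\Prob\bigl(Y(0)>x\bigr)+K\sum_{j\ge0}\Prob(Z>x+j).
\]
The sum is integrable in $x$, because $\E Z^2<\infty$. It remains to use
\[
\Prob(Y(t)>2x)\le\Prob(a+R(t)>x)+\Prob(O(t)>x).
\]

\smallskip
\emph{Left tail.} Replace $w$ by $w(-a)$ on $(-\infty,-a]$ and by $0$ elsewhere.
Then $Y$ follows the jumps of a compound Poisson process $\Gamma$ of rate
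$w(-a)$ while $Y\le-a$, and ignores them otherwise. It has no downward jumps.
Considering the last time before $t$ at which $Y\ge-a$, if there is one, we get
\[
-Y(t)\le a+Y(0)^-+\sup_{u\le t}\bigl(c(t-u)-\Gamma(t)+\Gamma(u)\bigr).
\]
The last term is stochastically smaller than $\sup_{u\ge0}(cu-\Gamma(u))$. This
is the supremum of a L\'evy process with negative mean and no positive jumps,
so it is exponentially distributed.
\end{proof}

\end{document}
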